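\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\oFH}{\overline{FH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step~#1.} {\it #2}\par\smallskip}

\begin{document}

\title[Rabinowitz Floer homology of arbitrary level sets]{Rabinowitz Floer homology and symplectic homology of arbitrary level sets}
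\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cieliebak, Frauenfelder and Oancea identified the Floer homology of the Rabinowitz action functional of a hypersurface of restricted contact type with a version of symplectic homology. We remove all hypotheses on the hypersurface. After a regularization in the Lagrange multiplier, the Floer homology of the functional is defined for every compact level set, and we show that it is isomorphic to the symplectic homology of that set in every action window. The ambient manifold may be exact, aspherical, monotone or Calabi--Yau. The regularization can be omitted whenever the multiplier obeys an a priori bound along flow lines. This covers the stable tame and virtually contact hypersurfaces of Cieliebak, Frauenfelder and Paternain, and also stable hypersurfaces which are not tame. We extend the long exact sequence with symplectic homology and cohomology as well.
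\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(W,\om)$ be a connected symplectic manifold without boundary, of one of the following three kinds. Each comes with a space $\LL$ of loops and an area functional $\Omega:\LL\to\R$.
\begin{itemize}
\item[(W1)] $W$ is geometrically bounded and $\om=d\lambda$. Here $\LL$ is the free loop space and $\Omega(x)=\int x^*\lambda$.
\item[(W2)] $W$ is closed or geometrically bounded, and $\om|_{\pi_2(W)}=0$. Here $\LL$ consists of the contractible loops and $\Omega(x)$ is the area of a spanning disc.
\item[(W3)] $W$ is closed and $c_1=\tau[\om]$ on $\pi_2(W)$ for some $\tau\ge0$. Here $\LL$ consists of loops with a capping disc, cappings of equal area being identified, and $\Omega$ is that area.
\end{itemize}
We call a smooth map $H:W\to\R^k$ a {\it constraint} if its components Poisson commute, it is locally constant outside a compact set, and $K=H^{-1}(0)$ is compact. For $k=1$ the first condition is empty, and every compact subset of $W$ occurs as $K$. The Rabinowitz action functional of $H$ is
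$$
A_H:\LL\times\R^k\to\R,\qquad A_H(x,\eta)=\Omega(x)-\int_0^1\eta\cdot H(x(t))\,dt .
$$

Suppose that $W$ is convex and exact and that $H$ defines a hypersurface $M=\p V$ of restricted contact type. The Floer homology of $A_H$ was constructed in this case by Cieliebak and Frauenfelder~\cite{CF}. The main theorem of Cieliebak, Frauenfelder and Oancea~\cite[Theorem~1.5]{CFO} identifies it with the symplectic homology $\check{SH}_*(V)$ of $\bigvee$-shaped Hamiltonians, and so places it in a long exact sequence with $SH_*(V)$ and $SH^*(V)$. Our aim is to prove such results for all constraints.

On the Hamiltonian side the right object is well known. A {\it window} is a bounded interval $I=[a,b)$. For a compact set $K$, let $SH^I_*(K)$ be the direct limit of the Floer homologies in the window $I$ of the Hamiltonians which are negative on $K$. These groups go back to~\cite{FH,Vi} and underlie relative symplectic cohomology~\cite{Gr,Va}. For a Liouville domain $V$ one recovers $SH_*(V)$ from $K=V$ and $\check{SH}_*(V)$ from $K=\p V$, see~\cite[\S2.8]{CFO}.

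On the other side, the multiplier $\eta$ need not stay bounded along gradient flow lines of $A_H$. It does after adding a small quadratic term, and we set
\begin{equation}\label{eq:RFH}
RFH^I_*(H):=\varinjlim_{\nu\to\infty}FH^I_*\Big(A_H+\frac{1+|\eta|^2}{\nu}\Big).
\end{equation}
As in~\cite{CFO}, the groups $RFH_*(H)$ and $SH_*(K)$ are obtained by applying $\varinjlim_{b\to\infty}\varprojlim_{a\to-\infty}$.

\begin{remark}
We use coefficients in a field $\K$, though only Theorem~\ref{thm:les} needs more than a commutative ring. All groups are $\Z_2$-graded. They are $\Z$-graded in case (W1) if $c_1=0$, in case (W2) if $c_1|_{\pi_2(W)}=0$, and in case (W3).
\end{remark}

Our main result is the following comparison.

\begin{theorem}\label{thm:main}
For every constraint $H$ and every window $I$ there is a canonical isomorphism
$$
RFH^I_*(H)\simeq SH^I_*(H^{-1}(0)).
$$
It commutes with the maps induced by a change of window. In particular $RFH_*(H)\simeq SH_*(H^{-1}(0))$.
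\end{theorem}

The next result says that~\eqref{eq:RFH} is the usual Floer homology of $A_H$ whenever the multiplier can be bounded a priori. We call $H$ {\it controlled} if flow lines of bounded action, for $A_H$ and its small perturbations
$$
A_{H,p}(x,\eta)=A_H(x,\eta)-\int_0^1p(t,x(t),\eta)\,dt,
$$
cannot carry $\eta$ from a bounded set arbitrarily far away (Definition~\ref{def:controlled}). We say that $H$ has {\it finite type} if, in addition, $\eta$ is bounded on the critical points of $A_H$ in each window.

\begin{theorem}\label{thm:classical}
Let $H$ be controlled. For small generic $p$, counting gradient flow lines of $A_{H,p}$ defines Floer homology groups $FH^I_*(A_{H,p})$.
\begin{itemize}
\item[(a)] If $p_\nu$ are such perturbations with $|p_\nu|\le2^{-\nu-2}$, then
$$
RFH^I_*(H)\simeq\varinjlim_\nu FH_*^{I-2^{-\nu}}(A_{H,p_\nu}).
$$
\item[(b)] If $a$ and $b$ lie outside the closure of the set of critical values of $A_H$, then $RFH^I_*(H)\simeq FH^I_*(A_{H,p})$ for all small generic $p$.
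\end{itemize}
\end{theorem}

The group in (b), or its Morse--Bott version, is the Rabinowitz Floer homology of~\cite{CF,CFO}, and of Cieliebak, Frauenfelder and Paternain~\cite{CFP}. The notions in the next statement are recalled in Section~\ref{ss:bounds}.

\begin{proposition}\label{prop:examples}
{\rm (a)} A stable defining Hamiltonian of a stable hypersurface is controlled. In case {\rm (W2)} it has finite type if the hypersurface is weakly tame.

{\rm (b)} A constraint $H$ has finite type if $\eta$ is bounded on each Palais--Smale sequence of $A_H$. This applies to hypersurfaces of restricted contact type and, in case {\rm (W2)}, to $\pi_1$-injective virtually contact hypersurfaces.
\end{proposition}

We turn to the exact sequence. For a compact set $K$ put
$$
SH^j_I(K):=\Hom(SH_j^I(K),\K),\qquad
SH^j(K):=\varinjlim_{b\to\infty}\varprojlim_{a\to-\infty}SH^j_{[-b,-a)}(K).
$$
For an open set $U$ let $SH^j_I(U)$ be the direct limit of the groups $SH^j_{I+\delta}(K)$ over compact sets $K\subset U$ and $\delta\searrow0$.

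\begin{theorem}\label{thm:les}
Assume that $\om(\pi_2(W))$ is discrete. Let $H:W\to\R$ be a constraint such that $V=\{H\le0\}$ is compact, and let $U=\{H<0\}$.
\begin{itemize}
\item[(a)] For each window there is a long exact sequence
\begin{multline*}
\dots\to SH^{-*}_{[-b,-a)}(U)\to SH_*^{[a,b)}(V)\to RFH_*^{[a,b)}(H)\\
\to SH^{-*+1}_{[-b,-a)}(U)\to\dots
\end{multline*}
\item[(b)] If $H$ has finite type, there is a long exact sequence
$$
\dots\to SH^{-*}(V)\to SH_*(V)\to RFH_*(H)\to SH^{-*+1}(V)\to\dots
$$
\end{itemize}
\end{theorem}

The discreteness assumption is automatic except in case (W3) with $\tau=0$.

\begin{corollary}\label{cor:CFP}
In case {\rm (W2)}, let $M=\p V$ be a weakly tame stable hypersurface, or a $\pi_1$-injective virtually contact hypersurface, bounding a compact domain $V$. Then the Rabinowitz Floer homology of $M$ in the sense of~\cite{CFP} is isomorphic to $SH_*(M)$, and it fits into the exact sequence of Theorem~\ref{thm:les}\,{\rm (b)}.
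\end{corollary}

\begin{proof}
The defining Hamiltonian has finite type by Proposition~\ref{prop:examples}. By Theorem~\ref{thm:classical}(b) the group of~\cite{CFP} is $RFH_*(H)$. Now apply Theorems~\ref{thm:main} and~\ref{thm:les}.
\end{proof}

The same argument recovers the isomorphism and the exact sequence of~\cite{CFO}. Using part (a) of Theorem~\ref{thm:classical} in place of part (b), we can drop both tameness and asphericity.

\begin{corollary}\label{cor:stable}
Let $M\subset W$ be any separating stable hypersurface, for instance one of contact type. Then its Rabinowitz Floer homology can be defined without regularization, by the limit in Theorem~\ref{thm:classical}\,{\rm (a)}, and it is isomorphic to $SH^I_*(M)$ in every window.\qed
\end{corollary}

\begin{remark}
For general hypersurfaces some regularization is necessary. Let $M\subset\R^6$ be a closed hypersurface without closed characteristics~\cite{Gi}. The critical set of $A_H$ is the Morse--Bott manifold $M\times\{0\}$ and all connecting flow lines are constant, so a naive count gives the homology of $M$. But $SH_*(M)=0$ by the usual displacement argument (see e.g.~\cite{Gr}). Thus compactness of the spaces of connecting flow lines cannot replace the hypothesis of Theorem~\ref{thm:classical}.
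\end{remark}

Let us place these results among earlier ones. Cieliebak and Oancea~\cite{CO} extended the Hamiltonian side of~\cite{CFO} to Liouville cobordisms. Exact sequences relating the Floer homology of $A_H$ to loop spaces were found by Abbondandolo and Schwarz~\cite{AS} for cotangent bundles, and by Merry~\cite{Me} for twisted cotangent bundles above the Ma\~n\'e critical value. Merry's theorem is the only earlier result in the direction of Corollary~\ref{cor:CFP} that we know beyond restricted contact type. The comparison problem for non-exact fillings is raised in~\cite[\S4]{AK} and~\cite[\S2.4]{Ve}; see Remark~\ref{rem:convex}. Several multipliers were introduced by Kang~\cite{Ka}. For recent computations of the symplectic cohomology of hypersurfaces as in Corollary~\ref{cor:stable}, see~\cite{JK}.

The proof of Theorem~\ref{thm:main} starts by completing a square:
\begin{equation}\label{eq:square}
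A_H(x,\eta)+\frac{|\eta|^2}{\nu}
=\Omega(x)-\int_0^1\frac\nu4|H(x)|^2dt+\frac1\nu\int_0^1\Big|\eta-\frac\nu2H(x)\Big|^2dt .
\end{equation}
The Hamiltonians $\frac\nu4|H|^2$ compute $SH_*(K)$. The last term vanishes at all critical points, and it can be deformed into a function of $\eta$ alone without moving any critical value. This is the Legendre duality familiar from penalty methods in optimization. Its closest precursor in Floer theory is Frauenfelder's interpolation~\cite{Fr}, with fixed critical values, between a $\bigvee$-shaped functional on a symplectization and its delayed version. The device of adding a function of $\eta$ comes from~\cite{CFO}, and the auxiliary functional in Section~\ref{ss:bounds} comes from~\cite{CFP}. We do not compare product structures, and we do not treat ambient manifolds that require virtual techniques.

Section~\ref{sec:SH} sets up Floer homology with a parameter. In Section~\ref{sec:RFH} we make~\eqref{eq:RFH} precise and prove Theorem~\ref{thm:classical} and Proposition~\ref{prop:examples}. Section~\ref{sec:prep} contains a deformation lemma, from which Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}. The exact sequences are constructed in Section~\ref{sec:les}.

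\section{Symplectic homology with a parameter}\label{sec:SH}

\subsection{Conventions}
Let $\Lambda$ be $\R^k$, $k\ge0$, or the half-line $[0,\infty)$, and put $B_R=\{\eta\in\Lambda:|\eta|\le R\}$. We fix a window $I=[a,b)$. The symbol $W_0$ stands for a large compact domain with smooth boundary in $W$, which we enlarge when convenient. If $W$ is closed then $W_0=W$.

\begin{definition}
A {\bf Hamiltonian} over $\Lambda$ is a smooth function $F:S^1\times W\times\Lambda\to\R$ with the following properties.
\begin{itemize}
\item[(H1)] For $x\notin W_0$ it is independent of $t$ and locally constant in $x$.
\item[(H2)] The numbers $-F(x,\eta)$ with $x\notin W_0$ and $\p_\eta F(x,\eta)=0$ keep a positive distance from $[a,b]$.
\item[(H3)] If $\Lambda=[0,\infty)$, then $\p_\eta F>0$ at $\eta=0$.
\end{itemize}
It is {\bf confining} if there are $\kappa,C>0$ such that
\begin{itemize}
\item[(H4)] $\eta\cdot\p_\eta F\le-\kappa|\eta|^2$ and $|\p_\eta F|\le C|\eta|$ for large $|\eta|$.
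\end{itemize}
\end{definition}

As in~\cite{CFO} we put $\iota_{X_F}\om=-d_xF$. The action of $w=(x,\eta)\in\LL\times\Lambda$ is
$$
\cA_F(w)=\Omega(x)-\int_0^1F(t,x(t),\eta)\,dt,
$$
so that $A_H=\cA_{\eta\cdot H}$. Critical points are the solutions of $\dot x=X_F(x)$ and $\int_0^1\p_\eta F\,dt=0$. By (H2), those lying outside $W_0$ are irrelevant in the window $I$.

Fix a compatible, geometrically bounded almost complex structure $J_*$. With the Euclidean metric on $\Lambda$ it defines a reference $L^2$-norm $\|\cdot\|$ on $\LL\times\Lambda$. The letter $J$ denotes a family $J_{t,\eta}$ of compatible almost complex structures, equal to $J_*$ outside $W_0$, together with a Riemannian metric on $\Lambda$. We require the resulting norm $\|\cdot\|_J$ to be uniformly equivalent to $\|\cdot\|$. When $F$ is confining, we also require the metric on $\Lambda$ to be Euclidean for large $|\eta|$. {\bf Flow lines} are solutions of $\p_sw=-\nabla_J\cA_F(w)$, that is,
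\begin{equation}\label{eq:floer}
\p_sx=J_{t,\eta}(x)\big(\p_tx-X_F(x)\big),\qquad
\p_s\eta=\int_0^1\nabla_\eta F(t,x,\eta)\,dt .
\end{equation}
Solutions on a compact interval are called {\bf partial flow lines}. The degree of a nondegenerate critical point is defined by spectral flow. It is normalized so that for $F=G(t,x)-c(\eta)$ it is the Conley--Zehnder index of $x$ plus the Morse index of $c$ at $\eta$.

\begin{lemma}\label{lem:AA}
Let $F_\theta$, $\theta\in[0,1]$, be a smooth family satisfying {\rm (H1)} with the same $W_0$. Suppose that $\|d\cA_{F_{\theta_j}}(x_j,\eta_j)\|\to0$, that $\eta_j$ is bounded, and that each $x_j$ meets $W_0$. After passing to a subsequence and changing cappings, $\theta_j\to\theta$ and $(x_j,\eta_j)$ converges in $W^{1,2}$ to a critical point of $\cA_{F_\theta}$.
\end{lemma}

\begin{proof}
The derivatives $\dot x_j$ are bounded in $L^2$, so a subsequence converges uniformly by the Arzel\`a--Ascoli theorem. Since $\dot x_j-X_{F_{\theta_j}}(x_j)\to0$ in $L^2$, the derivatives converge too.
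\end{proof}

For $F=\eta\cdot H$ the last hypothesis holds automatically for large $j$, because $|H|$ is bounded away from zero outside $W_0$.

\subsection{Floer homology}\label{ss:floer}
Equation~\eqref{eq:floer} is the parametrized Floer equation of Bourgeois and Oancea~\cite{BO1,BO2}. Besides gluing and coherent orientations, we use the following standard facts. They also hold for homotopies $(F_s,J_s)$ which are independent of $s$ for large $|s|$, and for families of homotopies.

\smallskip
{\it Transversality.} The pair $(F,J)$ is {\bf regular} if the critical points with action in a neighbourhood of $[a,b]$ are nondegenerate and the flow lines between them are cut out transversely. In case (W3) we include general position with respect to holomorphic spheres. Regularity is achieved by a generic perturbation of $F$ over $W_0$ and of $J$, which can be arbitrarily small in the strong $C^1$-topology. A solution that leaves $\LL\times B_R$ does so on a whole interval of times $s$. Hence the perturbation can be supported in $\{|\eta|>R\}$ if the solutions contained in $\LL\times B_R$ are already regular.

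\smallskip
{\it Compactness.} Solutions with bounded energy, bounded $\eta$ and asymptotics in $W_0$ are compact up to breaking, in the moduli spaces of dimension at most one. Indeed, outside $W_0$ the map $(s,t)\mapsto x(-s,t)$ is $J_*$-holomorphic, so the monotonicity lemma keeps it in a compact set. There are no sphere bubbles in cases (W1) and (W2). In case (W3) no holomorphic sphere has negative Chern number, and bubbles are excluded by the dimension count of~\cite{HS}.

\smallskip
For regular $(F,J)$ let $CF^I_*(F)$ be the space of finite linear combinations of critical points with action in $I$. Suppose that, for each generator, $\eta$ is uniformly bounded on the flow lines from it to the other generators. Then counting rigid flow lines defines a differential, whose homology we denote by $FH^I_*(F)$. This applies if $F$ is confining: by (H4) all critical points lie in some ball $B_R$ which flow lines cannot leave, and by (H3) flow lines stay away from $\p\Lambda$.

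Consider a homotopy $(F_s,J_s)$ between regular confining pairs which satisfies (H1), (H3) and (H4) uniformly in $s$. Its solutions again stay in some $\LL\times B_R$. We call it {\bf descending} if
\begin{equation}\label{eq:descending}
(\p_s\cA_{F_s})(w)\le\tfrac12\|\nabla_{J_s}\cA_{F_s}(w)\|_{J_s}^2\qquad\text{for all }w\in\LL\times B_R .
\end{equation}
Its solutions then satisfy $\frac{d}{ds}\cA_{F_s}(w(s))\le-\frac12\|\p_sw\|_{J_s}^2$. So the action decreases, and solutions between generators have energy at most $2(b-a)$. A descending homotopy therefore induces a continuation map on $FH^I_*$. This map is unchanged under deformation through descending homotopies, and it is compatible with concatenation.

We write
$$
F\prec F'\quad\text{if}\quad\inf(F'-F)>0 .
$$
Homotopies with $\p_sF_s\ge0$ are descending, so $F\prec F'$ gives a canonical map $FH^I_*(F)\to FH^I_*(F')$. In all our homotopies the inequality~\eqref{eq:descending} can be made strict wherever the data depend on $s$. This leaves room for the perturbations needed for transversality.

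\subsection{Symplectic homology}
Let $E:S^1\times W\times\Lambda\to\R\cup\{\infty\}$ be a function such that the confining Hamiltonians $F\prec E$ form a nonempty directed set. We define
$$
\oFH^I_*(E):=\varinjlim_{F\prec E}FH^I_*(F),
$$
where the limit is taken over regular confining pairs $(F,J)$. If $E$ is itself a confining Hamiltonian, possibly degenerate, the functions $E-\eps$ are cofinal. For each other $E$ that we use we shall exhibit a cofinal family.

Three properties follow from the definition. An inequality $E\le E'$ induces a canonical map $\oFH^I_*(E)\to\oFH^I_*(E')$. For a constant $\delta$ we have $\oFH^I_*(E+\delta)=\oFH_*^{I+\delta}(E)$. Finally, if $E_1\le E_2\le\dots\le E$ and each confining $F\prec E$ satisfies $F\prec E_\nu$ for some $\nu$, then
\begin{equation}\label{eq:limit}
\oFH^I_*(E)=\varinjlim_\nu\oFH^I_*(E_\nu).
\end{equation}

Fix a large constant $L$; in the presence of a constraint $H$ we take $L>\sup|H|+1$. Put
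\begin{equation}\label{eq:c}
c_\nu(\eta)=\begin{cases}
\frac1\nu(1+|\eta|^2)&\text{if }\Lambda=\R^k,\\[2pt]
\frac1\nu(1+\eta^2+Le^{-\nu\eta})&\text{if }\Lambda=[0,\infty).
\end{cases}
\end{equation}
These functions have positive definite Hessian, satisfy $c_{\nu+1}\prec c_\nu$, and tend to zero. On the half-line $c_\nu'(0)=-L$.

\begin{lemma}\label{lem:cofinal}
Let $E_1\le E_2\le\dots$ be continuous functions satisfying {\rm (H1)} with the same $W_0$, with $E_1\ge-C(1+|\eta|)$ and pointwise limit $E$. Then each confining $F\prec E$ satisfies $F\prec E_\nu-c_\nu$ for large $\nu$.
\end{lemma}

\begin{proof}
By (H4) we have $F\le C'-\kappa|\eta|^2/2$. So there is a ball $B_R$ outside which $F+1\le E_\nu-c_\nu$ for all large $\nu$. Over $B_R$ the claim follows from monotone convergence, compactness and (H1).
\end{proof}

For a compact set $K\subset W$ let $\chi_K$ be $0$ on $K$ and $\infty$ elsewhere. The {\bf symplectic homology} $SH^I_*(K)$ is $\oFH^I_*(\chi_K)$ for $\Lambda$ a point. As in Step~5 of~\cite[\S6]{CFO}, a parameter makes no difference.

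\begin{lemma}\label{lem:stab}
Over every $\Lambda$ we have $\oFH^I_*(\chi_K)\simeq SH^I_*(K)$, naturally in $K$ and $I$.
\end{lemma}

\begin{proof}
Choose functions $G_1\prec G_2\prec\dots$ on $S^1\times W$, constant outside $W_0$ and converging to $\chi_K$, such that $G_\nu-\min c_\nu$ is a regular Hamiltonian. By Lemma~\ref{lem:cofinal} the Hamiltonians $G_\nu-c_\nu$ are cofinal. Take $J$ independent of $\eta$ and the Euclidean metric on $\Lambda$. Then~\eqref{eq:floer} and the continuation equations split. The $\eta$-component is a negative gradient equation for uniformly convex functions. It has exactly one bounded solution, and the linearization there is invertible. So the direct system is identified with that of the Hamiltonians $G_\nu-\min c_\nu$ on $W$.
\end{proof}

\section{Rabinowitz Floer homology}\label{sec:RFH}

\subsection{The regularized functional}\label{ss:reg}
Let $H$ be a constraint and let $\Lambda=\R^k$. If $k=1$ and $\{H\le0\}$ is compact, we also allow $\Lambda=[0,\infty)$. Put
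$$
K_\Lambda=\{x\in W:\eta\cdot H(x)\le0\text{ for all }\eta\in\Lambda\}\subset W_0 .
$$
This is $H^{-1}(0)$ in the first case and $\{H\le0\}$ in the second. For $|e|<L$ consider the Legendre transform
\begin{equation}\label{eq:f}
f_\nu(e)=\max_{\eta\in\Lambda}\big(\eta\cdot e-c_\nu(\eta)\big).
\end{equation}
The maximum is attained at a unique interior point $\eta_\nu(e)$, which depends smoothly on $e$. The functions $f_\nu\circ H$ increase to $\sup_\eta\eta\cdot H=\chi_{K_\Lambda}$, and $f_\nu\circ H\le-1/\nu$ on $K_\Lambda$.

The critical points of $\cA_{\eta\cdot H-c_\nu}$ outside $W_0$ have action $-f_\nu(H)$, which tends to $-\infty$. Hence $\eta\cdot H-c_\nu$ is a confining Hamiltonian for large $\nu$. By Lemma~\ref{lem:cofinal} these Hamiltonians are cofinal below $\eta\cdot H$. The precise form of~\eqref{eq:RFH} is
$$
RFH^I_*(H):=\oFH^I_*(\eta\cdot H)=\varinjlim_\nu\oFH^I_*(\eta\cdot H-c_\nu),\qquad\Lambda=\R^k .
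$$
The cofinal sequence does not depend on the window. So we have the usual truncation maps from the window $[a,b)$ to $[a',b')$ for $a\le a'$ and $b\le b'$.

\subsection{Removing the regularization}
A Hamiltonian $E$ has {\bf linear type} if $\p_\eta E$ is bounded and if, for $x\notin W_0$, we have $|E(x,\eta)|\to\infty$ as $|\eta|\to\infty$ within the set where $\p_\eta E$ is a multiple of $\eta$. An example is $\eta\cdot H$ over $\R^k$.

Fix a smooth convex function $q:\R\to[0,\infty)$ with zero set $(-\infty,0]$, such that $q(r)\le r^2$ for all $r$ and $q''(r)=1$ for large $r$. For $E$ of linear type consider the {\bf cut-offs}
$$
E-\eps-\kappa\,q(|\eta|-R).
$$
For small $\eps,\kappa>0$ and sufficiently large $R$ they are confining Hamiltonians. Only (H2) needs to be checked. At a critical point with $x\notin W_0$ and $|\eta|>R$ we have $\p_\eta E=\kappa q'\,\eta/|\eta|$. So $\kappa q$ is bounded there independently of $R$, while $|E|$ is large if $R$ is large. Since confining Hamiltonians decay quadratically, the cut-offs are cofinal below $E$, and $\oFH^I_*(E)$ is defined.

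We consider the following condition on a pair $(E,J)$.
\begin{itemize}
\item[$(*)$] For all $A,R>0$ there is $R'>0$ such that every partial flow line which starts in $\LL\times B_R$ and satisfies $|\cA_E|\le A$ stays in $\LL\times B_{R'}$.
\end{itemize}

\begin{proposition}\label{prop:remove}
Let $E$ have linear type, and let $(E,J)$ be regular and satisfy $(*)$. Then $FH^I_*(E)$ is defined, and continuation gives an isomorphism
$$
\Pi:\oFH^I_*(E)\to FH^I_*(E).
$$
\end{proposition}

\begin{proof}
By $(*)$ and Section~\ref{ss:floer} the complex $CF^I_*(E)$ is defined. Since $I$ is closed on the left and open on the right,
\begin{equation}\label{eq:eps}
CF^I_*(E)=\varinjlim_{\eps\searrow0}CF^I_*(E-\eps).
\end{equation}
A cut-off can be made regular without changing it, or $J$, over $B_R$. We speak of a {\it regular cut-off outside $B_R$}.

\step{1}{Construction of $\Pi$.}
Let $F\prec E$ be regular and confining. Take a small perturbation of the linear homotopy from $F$ to $E$, depending on $s$ only for $s\in[0,1]$. Consider a solution issuing from a critical point of $\cA_F$, for as long as its action stays in $I$. For $s\le0$ the multiplier is bounded because $F$ is confining. For $s\in[0,1]$ it is bounded because $|\p_s\eta|\le C(1+|\eta|)$. For $s\ge1$ it is bounded by $(*)$. So the continuation map is defined. The same bounds hold for the families of homotopies which show that it is compatible with the direct system. This defines $\Pi$.

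\step{2}{$\Pi$ is injective.}
Let $z\in CF^I_*(F)$ be a cycle with $\Pi[z]=0$. By~\eqref{eq:eps} there is $\eps>0$ such that $F\prec E-\eps$ and a regular monotone homotopy from $F$ to $E-\eps$ sends $z$ to a boundary $\p y$. Choose $R$ larger than the bound of Step~1 for this homotopy, and larger than the bound given by $(*)$ for flow lines issuing from the generators of $y$.

Let $F'$ be a regular cut-off outside $B_R$, with the same $\eps$, such that $F\prec F'\prec E$. Join $F$ to $F'$ by a monotone homotopy which agrees with the previous one over $B_R$. Its solutions with action in $I$ cannot reach $\{|\eta|=R\}$, so they are the same as before. The same holds for the flow lines issuing from $y$. Thus $z$ is sent to $\p y$ in $CF^I_*(F')$, and $[z]=0$ in the direct limit.

\step{3}{$\Pi$ is surjective.}
By~\eqref{eq:eps}, a given class is represented by a cycle $z\in CF^I_*(E-\eps)$ with $\eps<1$. Choose $R_1<R_2<R_3$ as follows. The generators of $z$ satisfy $|\eta|<R_1$, and partial flow lines of $\cA_E$ with action in $[a-1,b]$ which start over $B_{R_i}$ satisfy $|\eta|<R_{i+1}$. Let $F'\prec E$ be a regular cut-off outside $B_{R_3}$ with the same $\eps$. Then $z$ is a cycle in $CF^I_*(F')$.

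Over $B_{R_3}$ the linear homotopy from $F'$ to $E$ differs from $E$ by a function of $s$. A solution with action in $I$ which lies over $B_{R_2}$ for $s\in[0,1]$ stays over $B_{R_3}$ afterwards. It is therefore a flow line of $\cA_{F'}$, and is regular. Hence the homotopy can be made regular by a perturbation supported in $\{0<s<1,\ |\eta|>R_2\}$. The solutions issuing from the generators of $z$ never meet this region. They are flow lines of $\cA_E$, and are rigid only if they are constant. So $\Pi[z]$ is the given class.
\end{proof}

A {\bf perturbation} is a smooth function $p$ on $S^1\times W\times\R^k$ which vanishes for $x\notin W_0$. A statement holds for all {\bf small} $p$ if there is a continuous function $\pi:\R^k\to(0,1)$ such that it holds whenever $|p|+|dp|\le\pi(\eta)$. We write $E_p=\eta\cdot H+p$. This Hamiltonian has linear type, and $\cA_{E_p}=A_{H,p}$.

\begin{definition}\label{def:controlled}
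A constraint $H$ is {\bf controlled} if, for all small $p$, the pair $(E_p,J)$ satisfies $(*)$ for every $J$.
\end{definition}

Applying Lemma~\ref{lem:AA} over each shell $\{j\le|\eta|\le j+1\}$ gives the following.

\begin{lemma}\label{lem:near}
Given $\eps>0$, the following holds for all small $p$. For each critical point of $A_{H,p}$ there is a critical point of $A_H$ whose action and multiplier differ from its own by less than $\eps$.\qed
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
By Proposition~\ref{prop:remove}, for small $p$ and regular $(E_p,J)$ the group $FH^I_*(A_{H,p}):=FH^I_*(E_p)$ is defined and equals $\oFH^I_*(E_p)$. The functions $E_{p_\nu}-2^{-\nu}$ increase uniformly to $\eta\cdot H$, so (a) follows from~\eqref{eq:limit}.

For (b), Lemma~\ref{lem:near} gives $\eps>0$ such that, for all small $p$, we have $|p|\le\eps/2$ and no critical value of $A_{H,p}$ lies within $4\eps$ of $a$ or $b$. Then $CF^I_*(E_p+\delta)$ is independent of $\delta\in[-3\eps,3\eps]$. Let $p,p'$ be small and regular, and suppose that $E_p+\delta\le E_{p'}+\delta'$ with $|\delta|,|\delta'|\le\eps$. Consider the three maps induced by
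$$
E_p+\delta\le E_{p'}+\delta'\le E_p+2\eps\le E_{p'}+3\eps .
$$
Both compositions of two consecutive maps are isomorphisms, so all three maps are isomorphisms. Hence the direct system in (a) stabilizes. Since $E_p-\eps\le E_{p_\nu}-2^{-\nu}$ for large $\nu$, its limit is $FH^I_*(E_p-\eps)=FH^I_*(E_p)$.
\end{proof}

\subsection{$L^\infty$-bounds on the Lagrange multiplier}\label{ss:bounds}
We recall some notions from~\cite{CFP}. Hypersurfaces are assumed closed, connected and separating. A hypersurface $M$ is {\bf stable} if it carries a $1$-form $\alpha$ which is nonzero on $\ker\om|_M$ and satisfies $\ker\om|_M\subset\ker d\alpha$. It then has a collar $(-\rho,\rho)\times M$ on which $\om=\om|_M+d(r\alpha)$. A {\bf stable defining Hamiltonian} is a function $H$ with zero set $M$ which equals $h(r)$ on the collar, with $h(r)=r$ near $0$, and is locally constant outside a smaller collar. Its vector field is $X_H=h'(r)Y$, where $Y\in\ker\om|_M$ and $\alpha(Y)=1$. {\bf Weak tameness} means that the contractible closed characteristics with $\Omega$ in any compact interval form a compact set. It follows from tameness.

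\begin{proof}[Proof of Proposition~\ref{prop:examples}\,{\rm (a)}]
Choose a function $g$ with compact support in $(-\rho,\rho)$ such that $g(r)=1+r$ near $\supp\,h'$, and put $\beta=g(r)\alpha$. Then $\iota_{X_H}d\beta=-dH$. Following~\cite{CFP}, consider
$$
T(x,\eta)=\int x^*\beta-\eta\int_0^1H(x)\,dt .
$$
Its differential is
$$
dT(\hat x,\hat\eta)=\int_0^1d\beta(\hat x,\dot x-\eta X_H)\,dt-\hat\eta\int_0^1H(x)\,dt .
$$
Since $\|dA_H\|^2=\|\dot x-\eta X_H\|_{L^2}^2+|\int H(x)\,dt|^2$, we get
\begin{equation}\label{eq:dT}
\|dT\|\le C\|dA_H\| .
\end{equation}
The identity $\frac d{dt}H(x)=dH(\dot x-\eta X_H)$ gives
\begin{equation}\label{eq:maxH}
\max_t|H(x(t))|\le C\|dA_H(x,\eta)\| .
\end{equation}
Moreover $T=\int\beta(\dot x-\eta X_H)\,dt+\eta\int(\beta(X_H)-H)\,dt$, and $\beta(X_H)-H=1$ near $M$. Hence there is $\gamma>0$ such that
\begin{equation}\label{eq:Teta}
\|dA_H\|\le\gamma\quad\Longrightarrow\quad|T-\eta|\le C\|dA_H\|\le1 .
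\end{equation}

Let $S\subset\R$ be the set of multipliers of critical points of $A_H$. It is closed by Lemma~\ref{lem:AA}. We claim that it has measure zero. Near a critical point, close up the orbit segments $t\mapsto\phi_H^{\eta t}(y)$ to loops, smoothly in $(y,\eta)$ and without changing those which are already closed. By~\eqref{eq:dT} and~\eqref{eq:Teta}, the multipliers of nearby critical points of $A_H$ are critical values of the restriction of $T$ to this finite dimensional family. Countably many such families suffice, so the claim follows from Sard's theorem.

We can therefore choose a smooth $\zeta:\R\to[0,1]$ with $\supp\,\zeta\cap S=\emptyset$ and $\int_j^{j+1}\zeta\ge\frac12$ for all $j\in\Z$. Put $\Theta(w)=\int_0^{T(w)}\zeta$. By Lemma~\ref{lem:AA} and~\eqref{eq:Teta}, for each $R$ the norm $\|dA_H\|$ has a positive lower bound on $\{|\eta|\le R,\ T\in\supp\,\zeta\}$. So for small $p$ the norm $\|dA_{H,p}-dA_H\|$ is at most $\gamma/2$ everywhere, and at most $\frac12\|dA_H\|$ where $T\in\supp\,\zeta$. With~\eqref{eq:dT} this gives
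$$
\|d\Theta\|\le2C\|dA_{H,p}\|\qquad\text{on }\LL\times\R .
$$

Now consider a partial flow line with $|A_{H,p}|\le A$. The bounds that follow depend on $A$ and $J$, but not on the flow line. The integral $\int\|dA_{H,p}\|^2ds$ is bounded. Hence so is the oscillation of $\Theta$, and therefore that of $T$. The set of times at which $\|dA_{H,p}\|>\gamma/2$ has bounded measure, and at all other times $|T-\eta|\le1$. Since $|\p_s\eta|$ is bounded, the oscillation of $\eta$ is bounded. This proves $(*)$.

At a critical point we have $A_H=\Omega(x)$, and $|\eta|$ is the period of $x$ as an orbit of $Y$. So weak tameness implies finite type.
\end{proof}

A hypersurface $M$ is {\bf virtually contact} if the lift of $\om|_M$ to the universal cover has a bounded primitive which is bounded away from zero on unit characteristic vectors. For such hypersurfaces, and for those of restricted contact type, $H$ may be any constraint with regular zero set $M$.

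\begin{proof}[Proof of Proposition~\ref{prop:examples}\,{\rm (b)}]
By hypothesis, for each $A$ there are $\gamma,R>0$ such that $\|dA_H\|\ge\gamma$ on $\{|A_H|\le A+1,\ |\eta|\ge R\}$. In particular $\eta$ is bounded on the critical points in each window. Choose $\pi$ tending to zero at infinity. After increasing $R$ we have $\|dA_{H,p}\|\ge\gamma/2$ on $\{|A_{H,p}|\le A,\ |\eta|\ge R\}$. A partial flow line with $|A_{H,p}|\le A$ spends a bounded time in this set, and $|\p_s\eta|$ is bounded. This proves $(*)$.

We recall from~\cite{CF,CFP} why the hypothesis holds in the two examples. If $\|dA_H\|$ is small, then by~\eqref{eq:maxH} the loop $x$ lies in a thin collar $N$ of $M$. In the virtually contact case it lifts to a loop in the universal cover $\widetilde N$, by $\pi_1$-injectivity. On $N$, respectively $\widetilde N$, there is a bounded primitive $\mu$ of $\om$ with $\Omega(x)=\int x^*\mu$ and $\inf|\mu(X_H)-H|>0$. The identity
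$$
A_H=\int_0^1\mu(\dot x-\eta X_H)\,dt+\eta\int_0^1\big(\mu(X_H)-H\big)\,dt
$$
then gives $|\eta|\le C(|A_H|+1)$.
\end{proof}

\section{Preparation for the proof of the main result}\label{sec:prep}

A monotone homotopy induces an isomorphism in a window whose end points stay away from the action spectrum; see for instance~\cite{Vi}. In case (W3) the spectrum can be dense, so we need a version which assumes nothing about the end points.

\begin{proposition}\label{prop:deform}
Let $F_0\le F_1$ be confining Hamiltonians. Suppose that for all $\sigma\in(0,1)$ each critical point $w$ of $\cA_{(1-\sigma)F_0+\sigma F_1}$ satisfies $\cA_{F_0}(w)=\cA_{F_1}(w)$. Then the canonical map $\oFH^I_*(F_0)\to\oFH^I_*(F_1)$ is an isomorphism.
\end{proposition}

\begin{proof}
Put $\sigma(\theta)=3\theta^2-2\theta^3$ and $F_\theta=(1-\sigma(\theta))F_0+\sigma(\theta)F_1$. Since $\sigma'(0)=\sigma'(1)=0$, the function $\p_\theta\cA_{F_\theta}$ vanishes at the critical points of $\cA_{F_\theta}$ for every $\theta\in[0,1]$. Choose $R$ such that the inequalities (H4) hold for $|\eta|\ge R-1$. All estimates below are on $\LL\times B_R$, and all perturbations are supported over $B_R$. Fix a small $\eps>0$.

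\step{1}{There is $\gamma>0$ such that $\|d\cA_{F_\theta}\|\le\gamma$ implies $|\p_\theta\cA_{F_\theta}|\le\eps$.}
Otherwise there is a sequence $(\theta_j,x_j,\eta_j)$ along which $\|d\cA_{F_\theta}\|\to0$ and $|\p_\theta\cA_{F_\theta}|>\eps$. If $x_j$ misses $W_0$, replace it by a constant loop in the boundary of the same component of $W\setminus W_0$. By (H1) this preserves both properties. Lemma~\ref{lem:AA} now yields a critical point with $|\p_\theta\cA_{F_\theta}|\ge\eps$, a contradiction.

\step{2}{Slow homotopies are descending in both directions.}
Choose regular pairs $(F_i+p_i,J_i)$, $i=0,1$, such that $|p_i|\le\eps/2$ and $p_i$ changes $d\cA_{F_i}$ by at most $\gamma/2$. Put
$$
\widetilde F_\theta=F_\theta+(1-\theta)p_0+\theta p_1,
$$
and join $J_0$ to $J_1$ by a path $J_\theta$. The function $|\p_\theta\cA_{\widetilde F_\theta}|$ is bounded. By Step~1 it is at most $2\eps$ where $\|d\cA_{\widetilde F_\theta}\|\le\gamma/2$. So there is a constant $C$ with
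\begin{equation}\label{eq:key}
|\p_\theta\cA_{\widetilde F_\theta}|\le2\eps+C\|\nabla_{J_\theta}\cA_{\widetilde F_\theta}\|_{J_\theta}^2 .
\end{equation}
Call a path $s\mapsto(\theta(s),\delta(s))\in[0,1]\times\R$, constant for large $|s|$, {\it slow} if
$$
|\theta'|\le\frac1{2C},\qquad\delta'\ge2\eps|\theta'| .
$$
By~\eqref{eq:key}, the homotopy $(\widetilde F_{\theta(s)}+\delta(s),J_{\theta(s)})$ is then descending. Slow paths with given end points form a convex set, and concatenations of slow paths are slow. So the induced maps on $FH^I_*$ depend only on the end points and are functorial. If $\theta'\ge0$ the homotopy is monotone, because $\p_\theta\widetilde F_\theta\ge-\eps$, and it induces the canonical map.

\step{3}{Conclusion.}
Consider the regular Hamiltonians
$$
P=\widetilde F_0-12\eps,\quad Q=\widetilde F_1-9\eps,\quad
P'=\widetilde F_0-6\eps,\quad Q'=\widetilde F_1-3\eps .
$$
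Each is joined to the next by a slow path. This gives maps
$$
FH^I_*(P)\xrightarrow{\ \Phi\ }FH^I_*(Q)\xrightarrow{\ \Psi\ }FH^I_*(P')\xrightarrow{\ \Phi'\ }FH^I_*(Q'),
$$
and by Step~2 the maps $\Phi$, $\Phi'$, $\Psi\Phi$ and $\Phi'\Psi$ are the canonical ones. We have $P\prec P'\prec F_0$ and $Q\prec Q'\prec F_1$. As $\eps\to0$, the Hamiltonians $P$ and $Q$ are cofinal below $F_0$ and $F_1$.

A class in $\oFH^I_*(F_1)$ is represented by some $y\in FH^I_*(Q)$ if $\eps$ is small. It is then the image of the class of $\Psi y$. A class in the kernel is represented, for small $\eps$, by some $z\in FH^I_*(P)$ with $\Phi z=0$. Then $\Psi\Phi z=0$, so the class vanishes.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We use the notation of Section~\ref{ss:reg}. Theorem~\ref{thm:main} is the case $\Lambda=\R^k$ of the following statement. The case of the half-line will be needed in Section~\ref{sec:les}.

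\begin{theorem}\label{thm:Lambda}
The inequality $\eta\cdot H\le\chi_{K_\Lambda}$ induces an isomorphism
$$
\oFH^I_*(\eta\cdot H)\longrightarrow\oFH^I_*(\chi_{K_\Lambda})\simeq SH^I_*(K_\Lambda).
$$
\end{theorem}

The last identification is Lemma~\ref{lem:stab}. Since the first map is induced by an inequality, it commutes with truncation maps. Over the half-line it also commutes with the maps induced by an inequality $H\le H'$.

\begin{proof}
Fix a large $\nu$ and put
$$
D(e,\eta)=f_\nu(e)+c_\nu(\eta)-\eta\cdot e,\qquad|e|\le\sup|H| .
$$
By~\eqref{eq:f} this function is nonnegative, convex in $\eta$, and zero exactly at $\eta=\eta_\nu(e)$. For $\Lambda=\R^k$ it is the square in~\eqref{eq:square}. We have
$$
F_0^\nu:=\eta\cdot H-c_\nu(\eta)=f_\nu(H)-D(H,\eta).
$$
In Steps~1 and~2 we replace $D$ by a function of $\eta$ alone. In Step~3 we let $\nu\to\infty$.

\step{1}{There is a convex function $\psi$ with $0\le\psi(\eta)\le D(e,\eta)$ for all $(e,\eta)$, such that $F_1^\nu:=f_\nu(H)-\psi(\eta)$ is a confining Hamiltonian.}
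The points $\eta_\nu(e)$ form a compact subset $Z$ of the interior of $\Lambda$. Take $R$ with $Z\subset B_{R-1}$ and put $\psi_0(\eta)=q(|\eta|-R)$. On the half-line add the term $q(r_0-\eta)$, where $0<r_0<\min Z$. On $\supp\,\psi_0$ the function $D$ is positive and grows quadratically, uniformly in $e$. So a small positive multiple $\psi$ of $\psi_0$ satisfies $\psi\le D$.

Conditions (H1), (H3) and (H4) for $F_1^\nu$ are clear. At critical points outside $W_0$ we have $\psi=0$, so the action is $-f_\nu(H)$. Thus (H2) holds for large $\nu$.

\step{2}{The map $\oFH^I_*(F_0^\nu)\to\oFH^I_*(F_1^\nu)$ is an isomorphism.}
We verify the hypothesis of Proposition~\ref{prop:deform}. For $0<\sigma<1$ we have
$$
(1-\sigma)F_0^\nu+\sigma F_1^\nu=f_\nu(H)-D_\sigma(H,\eta),\qquad D_\sigma=(1-\sigma)D+\sigma\psi .
$$
Let $(x,\eta)$ be a critical point. Then $x$ is an orbit of an autonomous Hamiltonian which is a function of $H$. The components of $H$ Poisson commute, so $H(x(t))$ is equal to a constant $e$. The second critical point equation becomes
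$$
\p_\eta D_\sigma(e,\eta)=0 .
$$
The function $D_\sigma(e,\cdot)$ is convex and nonnegative, and it vanishes at $\eta_\nu(e)$ because $\psi\le D$. Hence it vanishes at each of its critical points. This forces $D(e,\eta)=\psi(\eta)=0$, so $F_0^\nu=F_1^\nu$ along $(x,\eta)$.

\step{3}{Passage to the limit.}
We have $F_1^\nu\prec\chi_{K_\Lambda}$. Also $\psi\le D(0,\cdot)\le c_\nu$, so $F_1^\nu\ge f_\nu(H)-c_\nu$. By Lemma~\ref{lem:cofinal}, each confining $F\prec\chi_{K_\Lambda}$ satisfies $F\prec F_1^\nu$ for large $\nu$. In particular a subsequence of the $F_1^\nu$ is increasing. By~\eqref{eq:limit}, the map in the theorem is the direct limit, along this subsequence, of the isomorphisms of Step~2.
\end{proof}

\begin{remark}\label{rem:convex}
Theorems~\ref{thm:main} and~\ref{thm:classical} and Corollary~\ref{cor:stable} also apply to non-exact fillings. Let $W$ be the completion of a compact manifold with convex contact type boundary, with $c_1=\tau[\om]$ on $\pi_2(W)$ and $\tau\ge0$. Condition (H2) is now useless, because constant loops can be recapped. We drop it and subtract $\int_0^1G(x)\,dt$ from $\Omega$ in the definition of both theories. Here $G$ is a radial function with small positive slope at infinity, supported in the part of the end where $H$ is locally constant. Then no critical or nearly critical loop lies outside a large compact set, and for cylindrical $J_*$ the maximum principle replaces the monotonicity lemma. The other arguments are unchanged, since $G$ Poisson commutes with $H$ and can be taken to vanish on the collar used in Section~\ref{ss:bounds}.
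\end{remark}

\section{The long exact sequence}\label{sec:les}

We work under the assumptions of Theorem~\ref{thm:les}. Choose $h_0\in(0,1]$ with $H\ge h_0$ outside $W_0$. Since $\om(\pi_2(W))$ is discrete, a regular Hamiltonian has finitely many generators over each ball $B_R$ in each window. The sequence will come from separating the generators by the sign of $\eta$. We need two observations.

First, call $\eta_0\in\R$ a {\bf positive wall} for $E$ if $\p_\eta E(\cdot,\cdot,\eta_0)>0$ everywhere, and define negative walls likewise. By~\eqref{eq:floer}, flow lines cross a wall in one direction only. If $0$ is a positive wall, the generators with $\eta>0$ span a subcomplex, and we get an exact sequence
\begin{equation}\label{eq:short}
0\to C^+(E)\to CF^I(E)\to C^-(E)\to0 .
\end{equation}
Here $C^+(E)$ is the Floer complex of the restriction $E^+$ of $E$ to $\Lambda=[0,\infty)$.

Second, put $\bar E(t,x,\eta)=-E(-t,x,-\eta)$. The involution $(x(t),\eta)\mapsto(x(-t),-\eta)$ carries $\cA_E$ to $-\cA_{\bar E}$. If we transport $J$ along it, it reverses flow lines. It changes the sign of the Hessian, and so sends degree $j$ to degree $1-j$. Suppose that $a$ and $b$ are not critical values of $\cA_E$ and that both $E$ and $\bar E$ satisfy $(*)$. Let $\widehat C^-(E)$ be the complex of possibly infinite combinations of generators with $\eta<0$. As in~\cite[Proposition~2.2]{CFO} we obtain
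\begin{equation}\label{eq:dual}
\widehat C^-_*(E)\simeq\Hom\big(CF^{[-b,-a)}_{1-*}(\bar E^+),\K\big),
\end{equation}
compatibly with continuation and truncation.

\begin{proof}[Proof of Theorem~\ref{thm:les}\,{\rm (a)}]
Let $\delta_\nu=2^{-\nu-2}h_0$ for $\nu\ge1$, and let $j_0$ be a large integer. Choose smooth functions $\phi_\nu:\R\to\R$ with bounded derivative such that
\begin{itemize}
\item $|\phi_\nu(\eta)-\delta_\nu(1+|\eta|)|\le\delta_\nu/10$ for all $\eta$;
\item $\phi_\nu'(0)=-L$, and $\phi_\nu'<h_0$ on $[-j_0,j_0]$;
\item $\phi_\nu'(j)=(-1)^jL$ for all integers $j$ with $|j|>j_0$.
\end{itemize}
Put $E_\nu=\eta H-\phi_\nu(\eta)+p_\nu$, where $p_\nu$ is a small generic perturbation with $|p_\nu|\le\delta_\nu/10$. Outside $W_0$ there are no critical points with $|\eta|\le j_0$, and $|E_\nu|\ge h_0(|\eta|-1)/2$ there. So for large $j_0$ each $E_\nu$ is a regular Hamiltonian of linear type. By adjusting $\phi_\nu$ by a constant we arrange that $a$ and $b$ are not critical values. We have $E_\nu\le\eta H$ and
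\begin{equation}\label{eq:gap}
E_{\nu+1}-E_\nu\ge\tfrac15\delta_\nu(1+|\eta|).
\end{equation}

The point $0$ is a positive wall, and the integers $j$ with $|j|>j_0$ are walls of alternating sign. This holds for all $E_\nu$ and for the linear homotopies between them. No solution can pass two consecutive walls of opposite sign. So the oscillation of $\eta$ is at most $2j_0+4$ along all flow lines and continuation solutions. In particular $E_\nu$ and $\bar E_\nu$ satisfy $(*)$, and the sequences~\eqref{eq:short} for the $E_\nu$ form a direct system. We identify the three terms in the direct limit of their long exact sequences.

Each confining $F\prec\eta H$ satisfies $F\prec E_\nu$ for large $\nu$. Proposition~\ref{prop:remove}, formula~\eqref{eq:limit} and Theorem~\ref{thm:Lambda} therefore give
$$
\varinjlim_\nu FH^I_*(E_\nu)\simeq RFH^I_*(H),\qquad
\varinjlim_\nu FH^I_*(E_\nu^+)\simeq SH^I_*(V).
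$$

By~\eqref{eq:gap} and the bound on the oscillation of $\eta$, a continuation solution issuing from a generator with large $|\eta|$ loses more action than $b-a$. So the continuation map $\widehat C^-(E_\nu)\to\widehat C^-(E_{\nu+1})$ has only finitely many nonzero matrix entries, and takes values in $C^-(E_{\nu+1})$. Hence the systems $C^-(E_\nu)$ and $\widehat C^-(E_\nu)$ have the same direct limit. By~\eqref{eq:dual} and Proposition~\ref{prop:remove},
$$
\varinjlim_\nu H_*\big(C^-(E_\nu)\big)\simeq
\varinjlim_\nu\Hom\big(\oFH^{[-b,-a)}_{1-*}(\bar E_\nu^+),\K\big).
$$

On the half-line put $P_\delta=\eta(H+\delta)+\delta$. Then $P_{\delta_\nu/2}\le\bar E_\nu^+\le P_{2\delta_\nu}$, so in the last limit we may replace $\bar E_\nu^+$ by $P_{\delta_\nu}$. Theorem~\ref{thm:Lambda} gives
$$
\oFH^{[-b,-a)}_*(P_\delta)\simeq SH_*^{[-b,-a)+\delta}\big(\{H\le-\delta\}\big),
$$
naturally in $\delta$. The sets $\{H\le-\delta\}$ are cofinal among the compact subsets of $U$. So the third term is $SH^{1-*}_{[-b,-a)}(U)$.
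\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:les}\,{\rm (b)}]
Now one wall is enough. Let $\phi$ be smooth, nonincreasing, and locally constant for $|\eta|\ge1$, with $\phi'(0)=-L$. Put $E=\eta H-\phi+p$. There are no critical points outside $W_0$. So for small generic $p$ the Hamiltonian $E$ has linear type and is regular for all windows at once.

For $|\eta|\ge1$ the Hamiltonians $E$ and $\bar E$ are small perturbations of $\eta H$, up to locally constant functions. Since $H$ is controlled, both satisfy $(*)$: apply the bound for the perturbed Rabinowitz functional to each piece of a flow line on which $|\eta|\ge1$. Since $H$ has finite type, Lemma~\ref{lem:near} shows that $CF^I(E)$ is finite dimensional for every $I$. Thus~\eqref{eq:short}, \eqref{eq:dual} and Proposition~\ref{prop:remove} give exact sequences of finite dimensional vector spaces
$$
\dots\to\oFH^I_*(E^+)\to\oFH^I_*(E)\to\Hom\big(\oFH^{[-b,-a)}_{1-*}(\bar E^+),\K\big)\to\dots
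$$
whenever $a$ and $b$ are not critical values. They are compatible with truncation. Inverse limits of finite dimensional spaces are exact, and so are direct limits. Hence the sequence remains exact after applying $\varinjlim_b\varprojlim_a$.

Finally, $|E-\eta H|\le C$ for some constant $C$. This gives maps
$$
\oFH_*^{I-C}(\eta H)\to\oFH_*^I(E)\to\oFH_*^{I+C}(\eta H)\to\oFH_*^{I+2C}(E),
$$
in which any two consecutive maps compose to a truncation map. So $E$ may be replaced by $\eta H$ in the double limit. The same holds for $E^+$ and $\bar E^+$ over the half-line. By Theorem~\ref{thm:Lambda} the three terms become $SH_*(V)$, $RFH_*(H)$ and $SH^{1-*}(V)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A.~Abbondandolo and M.~Schwarz, {\it Estimates and computations in Rabinowitz--Floer homology}, J. Topol. Anal. {\bf 1} (2009), 307--405.

\bibitem{AK} P.~Albers and J.~Kang, {\it Vanishing of Rabinowitz Floer homology on negative line bundles}, Math. Z. {\bf 285} (2017), 493--517.

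\bibitem{BO1} F.~Bourgeois and A.~Oancea, {\it Fredholm theory and transversality for the parametrized and for the $S^1$-invariant symplectic action}, J. Eur. Math. Soc. {\bf 12} (2010), 1181--1229.

\bibitem{BO2} F.~Bourgeois and A.~Oancea, {\it The Gysin exact sequence for $S^1$-equivariant symplectic homology}, J. Topol. Anal. {\bf 5} (2013), 361--407.

\bibitem{CF} K.~Cieliebak and U.~Frauenfelder, {\it A Floer homology for exact contact embeddings}, Pacific J. Math. {\bf 239} (2009), 251--316.

\bibitem{CFO} K.~Cieliebak, U.~Frauenfelder and A.~Oancea, {\it Rabinowitz Floer homology and symplectic homology}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 43} (2010), 957--1015. Numbering as in arXiv:0903.0768.

\bibitem{CFP} K.~Cieliebak, U.~Frauenfelder and G.~P.~Paternain, {\it Symplectic topology of Ma\~n\'e's critical values}, Geom. Topol. {\bf 14} (2010), 1765--1870.

\bibitem{CO} K.~Cieliebak and A.~Oancea, {\it Symplectic homology and the Eilenberg--Steenrod axioms}, Algebr. Geom. Topol. {\bf 18} (2018), 1953--2130.

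\bibitem{FH} A.~Floer and H.~Hofer, {\it Symplectic homology I. Open sets in $\mathbb{C}^n$}, Math. Z. {\bf 215} (1994), 37--88.

\bibitem{Fr} U.~Frauenfelder, {\it V-shaped action functional with delay}, arXiv:2206.06735.

\bibitem{Gi} V.~L.~Ginzburg, {\it A smooth counterexample to the Hamiltonian Seifert conjecture in $\R^6$}, Internat. Math. Res. Notices (1997), no.~13, 641--650.

\bibitem{Gr} Y.~Groman, {\it Floer theory and reduced cohomology on open manifolds}, Geom. Topol. {\bf 27} (2023), 1273--1390.

\bibitem{HS} H.~Hofer and D.~Salamon, {\it Floer homology and Novikov rings}, in: The Floer Memorial Volume, Birkh\"auser, 1995, 483--524.

\bibitem{JK} H.~Jo and J.~Kang, {\it Biran decomposition and relative symplectic cohomology}, arXiv:2610.01334.

\bibitem{Ka} J.~Kang, {\it Generalized Rabinowitz Floer homology and coisotropic intersections}, Int. Math. Res. Not. (2013), no.~10, 2271--2322.

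\bibitem{Me} W.~J.~Merry, {\it On the Rabinowitz Floer homology of twisted cotangent bundles}, Calc. Var. Partial Differential Equations {\bf 42} (2011), 355--404.

\bibitem{Va} U.~Varolgunes, {\it Mayer--Vietoris property for relative symplectic cohomology}, Geom. Topol. {\bf 25} (2021), 547--642.

\bibitem{Ve} S.~Venkatesh, {\it Rabinowitz Floer homology and mirror symmetry}, J. Topol. {\bf 11} (2018), 144--179.

\bibitem{Vi} C.~Viterbo, {\it Functors and computations in Floer homology with applications, I}, Geom. Funct. Anal. {\bf 9} (1999), 985--1033.

\end{thebibliography}

\end{document}
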